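\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{plain}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\D}{\Delta}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tth}{\tilde\theta}

\begin{document}
\title{Thin Triangles and Hyperbolicity of Aleksandrov Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh proved that an Aleksandrov surface of curvature at most $k>0$ is hyperbolic if it has a
tiling in which negative curvature dominates, provided that the angles and perimeters of the
tiles are suitably bounded. We weaken both provisos and obtain a linear isoperimetric
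inequality. No bound on angles is needed when negative curvature dominates in each
tile. This proves a conjecture of Bonk and Eremenko on surfaces tiled by spherical triangles in
the whole range $1<q\le 3$. Two parabolic examples show that neither of the remaining regularity
conditions can be dropped.
\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}
By an \emph{Aleksandrov surface} we mean an open simply connected surface $S$ whose intrinsic
metric is given, in local complex coordinates, by a length element $e^{u(z)}|dz|$ with $u$ a
difference of subharmonic functions. By a theorem of Huber \cite{Hu}, one coordinate suffices,
and it ranges over a disc $\{|z|<R\}$ with $R\le\infty$. The surface is \emph{hyperbolic} if
$R<\infty$ and \emph{parabolic} otherwise. We study how the type can be read off from a tiling of
$S$ by triangles, which may be arbitrarily thin.

We use the terminology of Oh \cite{Oh}; details are in Section~\ref{S:Prelim}. Let $\T$ be a
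tiling of $S$. Write $\theta(v,\D)$ for the angle of $\D\in\T$ at its vertex $v$, and $T(v)$ for
the total angle at $v$. The \emph{angular curvature} of $\D$ is
\[
 K(\D)=2\pi\sum_{v}\frac{\theta(v,\D)}{T(v)}-\pi ,
\]
the sum being over the three vertices. A \emph{partition} $\PP$ divides the triangles into finite
families, called \emph{clusters}, each of whose unions has connected interior. The main theorem
of \cite{Oh} says that a surface of curvature at most $k$ is hyperbolic if, for some
$\epsilon>0$ and $M\ge1$,
\begin{itemize}
\item[(M1)] each cluster has at most $M$ triangles;
\item[(M2)] the sum of $K(\D)$ over each cluster is at most $-\epsilon\pi$;
\item[(R1)] all angles of all triangles are at least $\epsilon$;
\item[(R2)] in case $k>0$, all perimeters are at most $(2\pi-\epsilon)k^{-1/2}$.
\end{itemize}
(See \cite{Na} for an exposition of a special case, with applications to conformal tilings.) Oh
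showed that (R1) is needed when $k=0$. For $k>0$ he left open whether either of (R1) and (R2) can
be dropped. The following theorem and two examples settle this question. Call a side
\emph{thick} if both triangles containing it have angles at least $\epsilon$ at both of its ends.

\begin{theorem}\label{T}
Let $S$ be an Aleksandrov surface of curvature at most $k>0$, with a tiling $\T$ and a partition
$\PP$ satisfying \emph{(M1)}, \emph{(M2)} and
\begin{itemize}
\item[\emph{(R1$^*$)}] any two triangles of a cluster are joined by a chain of triangles of that
cluster in which consecutive members share a thick side;
\item[\emph{(R2$^*$)}] every side has length at most $(\pi-\epsilon)k^{-1/2}$.
\end{itemize}
Then there is a constant $C=C(\epsilon,M)$ such that every Jordan region $D$ in $S$ satisfies
\begin{equation}\label{E:iso}
 \operatorname{area}(D)\le Ck^{-1/2}\operatorname{length}(\partial D).
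\end{equation}
The surface $S$ is hyperbolic, and its uniformizing map from the unit disc, with the Poincar\'e
metric, is $Ck^{-1/2}$-Lipschitz.
\end{theorem}

Condition (R1) implies (R1$^*$), and (R2) implies (R2$^*$) with $\epsilon/2$. So
Theorem~\ref{T} contains Oh's theorem for $k>0$; the case $k\le0$ is discussed in
Remark~\ref{R:k}. The main gain is that \emph{for $M=1$ condition \emph{(R1$^*$)} is empty}, and
nothing is assumed about the angles. Moreover, \eqref{E:iso} holds in the given metric, whereas
\cite{Oh} obtains this only when the side lengths are bounded below.

As soon as clusters may have two triangles, some condition on angles is needed.

\begin{example}\label{Ex1}
There is a complete parabolic Aleksandrov surface of curvature at most $1$, tiled by spherical
triangles of perimeter at most $11\pi/6$, which has a partition satisfying (M1) and (M2) with
$M=2$ and $\epsilon=1/10$.
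\end{example}

The bound on the sides is needed even when $M=1$ and (R1) holds.

\begin{example}\label{Ex2}
For any $q\ge2$ and $0<\alpha\le\pi/4$ there is a complete parabolic Aleksandrov surface, tiled
by spherical triangles of area at most $2\alpha$ with all angles at least $\alpha$, whose total
angle at every vertex is at least $2\pi q$. In particular it has curvature at most $1$, and
$K(\D)\le-\pi/4$ for every triangle.
\end{example}

Both examples are constructed in Section~\ref{S:Ex}.

The question about (R1) comes from the work of Bonk and Eremenko \cite{BE} on the spherical Bloch
constant. For $1<q\le3$ let
\[
 \mathcal R_q=\arctan\sqrt{\frac{-\cos(\pi q/2)}{\cos^3(\pi q/6)}}\qquad(\mathcal R_3=\pi/2),
\]
the circumradius of the equilateral spherical triangle with angles $\pi q/3$. They made the
following conjecture \cite[Section~1, Remark~1]{BE}.

\medskip
\noindent\emph{A complete open simply connected surface is hyperbolic if it is tiled by spherical
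triangles of circumradius at most $\mathcal R_q-\epsilon$ and has total angle at least $2\pi q$
at each vertex.}
\medskip

\noindent They proved it for $q=2$ and $q=3$, and in a Euclidean form that corresponds to
$q\to1$. Oh \cite{Oh} proved it for all $q$ under the additional hypothesis (R1). We know of no
later progress. Theorem~\ref{T} gives the conjecture in full, and somewhat more.

\begin{corollary}\label{Cor}
Let $q>1$ and $\epsilon>0$. Let $S$ be an open simply connected surface tiled by spherical
triangles, with total angle at least $2\pi q$ at each vertex. If every triangle has area at most
$\pi(q-1)-\epsilon$ and sides at most $\pi-\epsilon$, then the conclusions of Theorem~\ref{T} hold
with $k=1$ and $C=C(q,\epsilon)$. In particular, the conjecture of Bonk and Eremenko is true for
every $q\in(1,3]$.
\end{corollary}

\begin{proof}
All total angles exceed $2\pi$, so $S$ has curvature at most $1$. The angles of $\D$ add up to
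$\pi+\operatorname{area}(\D)\le\pi q-\epsilon$, whence $K(\D)\le-\epsilon/q$. Thus
Theorem~\ref{T} applies with $M=1$.

A triangle of circumradius at most $\mathcal R_q-\epsilon$ has sides at most $\pi-2\epsilon$.
Among the triangles inscribed in a circle of radius less than $\pi/2$, the equilateral one has
the largest area. Indeed, when one vertex moves along the arc between the other two, no value of
the area occurs more than twice, by Lexell's theorem; by symmetry the maximum is at the midpoint
of the arc. The area of the equilateral triangle increases strictly with the radius and equals
$\pi(q-1)$ at $\mathcal R_q$. Hence the hypotheses of the conjecture imply those of the corollary,
with a different $\epsilon$.
\end{proof}

For $q<3$ the constants $\mathcal R_q$ and $\pi(q-1)$ are sharp: six equilateral triangles with
angles $\pi q/3$ at each vertex give a doubly periodic, hence parabolic, surface. For $q=2,3$ the
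corollary recovers \cite[Theorem~1.4]{BE}, the main step in the determination of the spherical
Bloch constant, with a conformal map in place of a quasiconformal one. It also gives the linear
isoperimetric inequality expected in Remark~2 of the introduction of \cite{BE}. In Remark~3 there,
the authors expect that a bound on areas alone does not suffice, and Example~\ref{Ex2} confirms
this.

The proofs in \cite{BE} and \cite{Oh} change the metric triangle by triangle. We keep the metric
and move the boundary of $D$ inward, as in the method of parallel curves of Fiala \cite{Fi} and
Hartman \cite{Ha}. The curvature bound keeps the parallel curves short. A count based on Euler's
formula, which refines the combinatorial lemma of \cite[Section~3]{Oh}, shows that the number of
enclosed vertices then decays geometrically. If \eqref{E:iso} failed badly, we would reach a
region with few vertices and short boundary before losing much area, and no such region exists.

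\section{Preliminaries}\label{S:Prelim}

\subsection{Surfaces of curvature at most $k$}\label{S:Fact}
We identify $S$ with the disc $\{|z|<R\}$, with length element $e^u|dz|$. The surface has
\emph{curvature at most $k$} if every point has a CAT($k$) neighborhood (a domain $R_k$ in
Aleksandrov's terminology). We use the following standard facts about such surfaces; see
\cite{Re2} and \cite{Fil}. The metric induces the usual topology. The area
$|E|=\int_Ee^{2u}\,dx\,dy$ is the two-dimensional Hausdorff measure. The integral curvature
$\omega$, which is minus the distributional Laplacian of $u$, satisfies
\begin{equation}\label{E:omega}
 \omega(E)\le k|E|
\end{equation}
for relatively compact Borel sets $E$. Finally, writing $\ell$ for length, Jordan regions satisfy
Bol's inequality \cite[\S2]{BZ}:
\begin{equation}\label{E:Bol}
 \ell(\partial D)^2\ge|D|\,(4\pi-k|D|).
\end{equation}

On a relatively compact disc, write $u=u_1-u_2$ with $u_1$ subharmonic and $u_2$ the logarithmic
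potential of the positive part $\omega^+$. Since $\omega^+$ has no atoms, $e^{-u_2}$ is locally
in $L^p$ for every finite $p$. By \eqref{E:omega}, $\omega^+$ then has a locally square
integrable density, so $u_2$ is continuous. Hence $u$ is upper semicontinuous. Its convolutions
with a radial approximate identity converge to $u$ at every point, and they are locally bounded
above, uniformly.

\subsection{Triangles and tilings}
A \emph{triangle} is a closed set $\D\subseteq S$ whose completion, in its own intrinsic metric
$d_\D$, is a CAT($k$) closed disc bounded by three shortest curves of total length less than
$2\pi k^{-1/2}$. These curves are the \emph{sides}, and their ends are the three \emph{vertices}.
The completion may add vertices, which are then said to be \emph{at infinity}, but no other
points. This class includes the triangles of \cite{Oh} and the spherical triangles of \cite{BE},
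whose angles lie strictly between $0$ and $\pi$. A \emph{tiling} is a locally finite covering of
$S$ by triangles, any two of which meet only in common sides and common vertices.

\subsection{Total angle and angular curvature}
At a vertex $v\in S$ we have $T(v)=\sum_\D\theta(v,\D)=2\pi-\omega(\{v\})$, which is at least
$2\pi$ by \eqref{E:omega}. At a vertex at infinity, $T(v)=\infty$ by convention. Put
$\tth(v,\D)=2\pi\theta(v,\D)/T(v)$. Then $0\le\tth\le\theta\le\pi$ and
\begin{equation}\label{E:sums}
 \sum_{\D\ni v}\tth(v,\D)=2\pi\quad(v\in S),\qquad
 \sum_{v}\tth(v,\D)=\pi+K(\D).
\end{equation}
In particular $K(\D)\le2\pi$.

\subsection{Notation}
In Sections~\ref{S:Lemmas} and~\ref{S:Proof}, $S$ satisfies the hypotheses of Theorem~\ref{T}.
After rescaling we take $k=1$, and we may assume $\epsilon\le1$. The constants
$c,c_0,C_1,C_2,\dots$ are positive and depend only on $\epsilon$ and $M$. Jordan regions are open
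and relatively compact in $S$.

A Jordan curve is \emph{transverse} if it contains no vertex, meets the sides in finitely many
points, and passes from one triangle into another at each of these points. We call these points
its \emph{crossings}. Let $U$ be a Jordan region with transverse boundary, containing $n$
vertices. The sides cut $U$ into finitely many open discs, the \emph{pieces} of $U$. The
components of the intersections of $U$ with the open sides are the \emph{chords} of $U$. Each
chord borders two pieces, and Euler's formula reads
\begin{equation}\label{E:Euler}
 n-\#\{\text{chords}\}+\#\{\text{pieces}\}=1 .
\end{equation}

\section{Three lemmas}\label{S:Lemmas}
We rely on two classical results.

\begin{theorem}[Reshetnyak; see {\cite[II.11.1]{BH}} and \cite{Re1}]\label{T:Res}
Two \emph{CAT(1)} spaces glued along a shortest curve of length less than $\pi$ form a
\emph{CAT(1)} space, in which both are isometrically embedded. A closed curve of length
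$\ell<2\pi$ in a \emph{CAT(1)} space is the boundary curve of a $1$-Lipschitz map from a convex
region of perimeter $\ell$ in the unit sphere.
\end{theorem}

By the spherical isoperimetric inequality, that convex region has area at most
$2\pi-\sqrt{4\pi^2-\ell^2}\le\ell$. In particular every triangle of $\T$ has area at most $2\pi$.

\begin{theorem}[Fiala \cite{Fi}, Hartman \cite{Ha}; see also {\cite[Chapter~1]{BZ}}]\label{T:FH}
Consider a smooth Riemannian closed disc with smooth boundary of length $L$, and let $\Omega$ be
the integral of the positive part of its Gaussian curvature. The points within distance $s$ of
the boundary form a set of area at most $sL+s^2\Omega/2$.
\end{theorem}

The first lemma says that cutting off a corner costs length in proportion to its angle, however
small the angle is.

\begin{lemma}\label{L:corner}
Let $x$ and $y$ lie on the two sides of $\D\in\T$ at a vertex $v$, one on each. Then, with
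$c_0=\pi^{-2}\sin\epsilon$,
\[
 d_\D(x,y)\ge c_0\,\theta(v,\D)\max\{d_\D(v,x),d_\D(v,y)\}.
\]
\end{lemma}

\begin{proof}
Let $a\ge b$ be the two distances from $v$, and put $d=d_\D(x,y)$ and $\theta=\theta(v,\D)$. If
$b\le a/2$, then $d\ge a/2\ge\theta a/(2\pi)$. Suppose $b>a/2$. Since $a\le\pi-\epsilon$ by
(R2$^*$), we have $\sin a\ge(a/\pi)\sin\epsilon$ and $\sin b\ge(a/2\pi)\sin\epsilon$. The
spherical comparison triangle for $vxy$ has an angle $\theta'\ge\theta$ at $v$. Therefore
\[
 \frac{d^2}4\ge\sin^2\frac d2=\sin^2\frac{a-b}2+\sin a\,\sin b\,\sin^2\frac{\theta'}2
 \ge\frac{a^2\sin^2\epsilon}{2\pi^2}\cdot\frac{\theta^2}{\pi^2}. \qedhere
\]
\end{proof}

The second lemma proves \eqref{E:iso} up to a term that counts vertices.

\begin{lemma}\label{L:area}
If a Jordan region $U$ has transverse boundary and contains $n$ vertices, then
$|U|\le C_1(\ell(\partial U)+n)$.
\end{lemma}

\begin{proof}
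Form the graph whose nodes are the pieces of $U$ and whose edges are the chords. It is connected.
Choose a spanning tree $G$. By \eqref{E:Euler}, exactly $n$ chords are not edges of $G$. Define
the weight of a piece as the length of its boundary, not counting the chords that are edges of
$G$. The weight $w(Y)$ of a set $Y$ of pieces is the sum of their weights. Thus
\[
 w(G)\le\ell(\partial U)+2\pi n .
\]

Let $Y$ be a subtree of $G$ with $w(Y)\le\epsilon$, joined to the rest of $G$ by $j\le2$ chords.
We claim that the total area $|Y|$ of its pieces satisfies
\begin{equation}\label{E:subtree}
 |Y|\le2\pi\quad\text{if }j=2,\qquad |Y|\le2w(Y)\quad\text{if }j\le1 .
\end{equation}
For each piece in $Y$ take a separate copy of the completed triangle containing it. For each edge
of $Y$, glue the two corresponding copies along the whole side containing that chord. Since $Y$
is a tree, Theorem~\ref{T:Res} shows that the resulting space $X$ is CAT(1). The closed pieces,
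glued along the edges of $Y$, form a disc which maps to $X$. Its boundary is a closed curve
$\gamma$ in $X$, whose length is $w(Y)$ plus the lengths of the $j$ chords. By (R2$^*$),
\[
 \ell(\gamma)\le\epsilon+2(\pi-\epsilon)<2\pi .
\]
If $j=1$, the chord is a shortest curve in $X$, so it is no longer than the rest of $\gamma$.
Hence $\ell(\gamma)\le2w(Y)$ when $j\le1$.

Let $p$ be a point of one of the pieces. In $X\setminus\{p\}$ the curve $\gamma$ is homotopic to
a small loop around $p$. This loop is not contractible there, because $X$ retracts onto the
triangle containing $p$, with all the other triangles going into its sides. So the Lipschitz disc
given by Theorem~\ref{T:Res} covers $p$. It follows that $|Y|\le\ell(\gamma)$, and
\eqref{E:subtree} is proved.

We now cut $G$ into such subtrees. Choose a root. As long as the remaining tree has weight
greater than $\epsilon$, select a node farthest from the root among those which, together with
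their remaining descendants, have weight greater than $\epsilon$. Discard this node and its
descendants, and repeat. The set $Z_0$ of selected nodes has at most $w(G)/\epsilon$ elements,
and each component of $G\setminus Z_0$ has weight at most $\epsilon$. Let $Z$ consist of $Z_0$
and the branch nodes of the smallest subtree containing $Z_0$. Then $\#Z\le2w(G)/\epsilon$. Each
component of $G\setminus Z$ is joined to $Z$ by at most two chords, and at most $\#Z$ components
are joined by two. A piece in $Z$ lies in a triangle, so its area is at most $2\pi$. With
\eqref{E:subtree} we get
\[
 |U|\le4\pi\,\#Z+2w(G)\le(8\pi/\epsilon+2)\,w(G). \qedhere
\]
\end{proof}

The third lemma does not involve the tiling.

\begin{lemma}\label{L:collar}
Let $D$ be a Jordan region whose boundary is smooth in the coordinate $z$. Put $A=|D|$ and
$L=\int_{\partial D}e^u|dz|$, and let $h(x)$ be the distance from $x$ to $S\setminus D$. Then
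\[
 |\{0<h<s\}|\le sL+s^2A/2\qquad(s>0).
\]
\end{lemma}

\begin{proof}
Let $u_\eta$ be the convolution of $u$ with a smooth nonnegative radial kernel of mass $1$
supported in $\{|z|\le\eta\}$. By Section~\ref{S:Fact} and dominated convergence,
$\int_\gamma e^{u_\eta}|dz|\to\int_\gamma e^u|dz|$ as $\eta\to0$, for every rectifiable curve
$\gamma$ in $\overline D$. So a point of $D$ with $h<s$ is, for all small $\eta$, within distance
$s$ of $\partial D$ in the metric $e^{u_\eta}|dz|$. The curvature measure of this metric is the
convolution of $\omega$ with the kernel. By \eqref{E:omega}, its positive part has mass at most
$A+o(1)$ on $D$. Now apply Theorem~\ref{T:FH} to $e^{u_\eta}|dz|$ and use Fatou's lemma.
\end{proof}

\section{Proof of Theorem~\ref{T}}\label{S:Proof}
It is enough to prove \eqref{E:iso} for regions as in Lemma~\ref{L:collar}, with $L$ as the
length. Indeed, let $D$ be any Jordan region with $\ell(\partial D)<\infty$, let $E\subset D$ be
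compact and connected, and let $\eta>0$. Joining closely spaced points of $\partial D$ by nearly
shortest curves gives a rectifiable closed curve which winds once around $E$ and on which
$\int e^u|dz|<\ell(\partial D)+\eta$. Since $e^u$ is upper semicontinuous, this bound survives
when we pass to a finely inscribed polygon, then to a simple loop of the polygon that surrounds
$E$, and then round off the corners. Finally let $E$ exhaust $D$ and let $\eta\to0$.

So let $D$, $A$, $L$ and $h$ be as in Lemma~\ref{L:collar}. For $t>0$ put $D_t=\{h>t\}$, and let
$L(t)$ be the one-dimensional Hausdorff measure of $\{h=t\}$. As $h$ is $1$-Lipschitz,
Eilenberg's inequality \cite[2.10.25]{Fe} and Lemma~\ref{L:collar} give
\begin{equation}\label{E:coarea}
 \int_0^sL(t)\,dt\le\frac4\pi\,|\{0<h<s\}|\le2s(L+sA).
\end{equation}
Call $t$ \emph{regular} if $L(t)<\infty$ and the components of $D_t$ are Jordan regions with
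transverse and pairwise disjoint boundaries.

\begin{lemma}\label{L:regular}
Almost every $t>0$ is regular. Consequently, for $0<a<b$ there is a regular $t\in(a,b)$ with
$L(t)\le2b(L+bA)/(b-a)$.
\end{lemma}

\begin{proof}
Only finitely many sides meet $\overline D$, and $h$ is Lipschitz on each of them. So for almost
every $t$ the set $\{h=t\}$ has finite length, contains no vertex, and meets the sides in
finitely many points. We exclude the countably many local extreme values of $h$ on the sides. We
also exclude those $t$ for which $\{h=t\}$ contains a triod, that is, a homeomorphic copy of the
letter Y. These values are countable, since any family of disjoint triods in the plane is
countable \cite{Mo}.

Let $U$ be a component of $D_t$, for one of the remaining $t$. Every point of $\{h\le t\}$ is
joined to $S\setminus D$ within that set, so $U$ is simply connected. Thus $\partial U$ is a
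continuum of finite length, and hence locally connected. A locally connected continuum without
triods is a point, an arc or a Jordan curve, and $\partial U$ separates the plane, so it is a
Jordan curve. The same argument, applied to their union, shows that the boundaries of two
components cannot meet. Where $\partial U$ meets a side, $h-t$ changes sign along the side, so
the side passes from $U$ to its exterior. Hence $\partial U$ is transverse. The last assertion
follows from \eqref{E:coarea}.
\end{proof}

Let $n(t)$ be the number of vertices in $D_t$, and let $m(t)$ be the number of components of
$D_t$ that contain a vertex. Put
\[
 N(t)=2n(t)-2m(t),\qquad \Phi(t)=n(t)+N(t).
\]
As $t$ increases, vertices are removed and their division into components is refined. So $n$,
$N$ and $\Phi$ are bounded non-increasing functions, and $n\le\Phi\le3n$. The next lemma is the
heart of the proof, and the only place where (M1), (M2) and (R1$^*$) enter.

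\begin{lemma}\label{L:count}
Let $c=2\epsilon/(9M^2)$. If $t<t'$ are regular, then
\[
 \Phi(t')\le(1-c)\,\Phi(t)+C_2\frac{L(t)}{t'-t}.
\]
\end{lemma}

\begin{proof}
Put $\kappa=t'-t$. The boundaries of the components of $D_t$ that contain a vertex will be called
\emph{$t$-curves}, and $t'$-curves are defined likewise. Together they form a finite family of
disjoint transverse curves. The crossings divide these curves into \emph{arcs}, each lying in one
triangle. Give each arc its length as \emph{weight}.

\textbf{Step 1.} We bring the curves into the normal position familiar from the work of Kneser
and Haken, keeping track of the weights. Suppose that some arc has both ends on the same side. An
innermost such arc bounds, with a segment of that side, a disc which meets no other arc. Push it
across the side by an isotopy of $S$ supported near this disc. The vertices stay fixed, two
crossings disappear, and all other crossings stay in place. Three consecutive arcs merge into
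one, to which we give the sum of their weights. (The three arcs are distinct. Otherwise the curve
would end up in the interior of a triangle, although it surrounds a vertex.) This move preserves
the following property:
\begin{equation}\label{E:weight}
 \text{an arc in $\D$ with ends $x,y$ has weight at least $d_\D(x,y)$.}
\end{equation}
Indeed, the ends of the middle arc lie on a common side of two triangles, and have the same
distance in both; so \eqref{E:weight} for the merged arc follows from the triangle inequality.

After finitely many moves, every arc joins two different sides of its triangle, and so
\emph{cuts off} the corner between them. The arcs of the $t$-curves have total weight at most
$L(t)$, and $h=t$ at their ends. Let $U$ and $U'$ be the unions of the regions bounded by the new
$t$-curves and $t'$-curves. Then $U'\subseteq U$, and these sets contain the same vertices as
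$D_{t'}$ and $D_t$, respectively.

\textbf{Step 2.} The $t$-curves divide each triangle into parts. Exactly one of these, the
\emph{central part}, borders all three sides, and it meets each side in an interval. Call the
triangle \emph{$t$-full} if its central part lies in $U$. Define $t'$-full in the same way. The
central part for both families of curves together lies in the central part for each family.
Hence a $t'$-full triangle is $t$-full.

A piece of a component of $U$ borders three chords if it is a central part, and two chords
otherwise. So the number of chords exceeds the number of pieces by half the number of $t$-full
triangles. Summing \eqref{E:Euler} over the $m(t)$ components, we find that there are exactly
$N(t)$ triangles that are $t$-full. Likewise $N(t')$ triangles are $t'$-full.

Let $\Sigma$ be the sum of $\tth(v,\D)$ over all pairs in which $v\in D_t$ is a vertex of $\D$
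and $\D$ is not $t$-full. By \eqref{E:sums},
\[
 2\pi n(t)\le\pi N(t)+\sum_{\D\ t\text{-full}}K(\D)+\Sigma .
\]
Call a cluster \emph{split} if some but not all of its triangles are $t$-full, and let $\nu$ be
the number of split clusters. They contain at most $M\nu$ triangles, each with $K\le2\pi$. The
other $t$-full triangles make up at least $(N(t)-M\nu)/M$ whole clusters. By (M2),
\[
 \sum_{\D\ t\text{-full}}K(\D)\le-\frac{\epsilon\pi}MN(t)+3\pi M\nu .
\]
Since $2n(t)-N(t)=2m(t)$ and $\epsilon\le1\le M$, these two inequalities give
\begin{equation}\label{E:GB}
 \frac{2\pi\epsilon}M\,n(t)\le2\pi m(t)+\frac{\epsilon\pi}MN(t)\le\Sigma+3\pi M\nu .
\end{equation}

\textbf{Step 3.} We estimate $\Sigma$. The vertices in $D_t\setminus D_{t'}$ contribute at most
$2\pi$ each. Let $v\in D_{t'}$ be a vertex of a triangle $\D$ which is not $t$-full. Since $v$
lies in $U$ and the central part does not, an arc of a $t$-curve cuts off the corner of $\D$ at
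$v$. Its ends are at distance at least $\kappa$ from $v$, because $h(v)>t'$. By \eqref{E:weight}
and Lemma~\ref{L:corner}, its weight is at least $c_0\kappa\,\tth(v,\D)$. Different corners give
different arcs, so
\begin{equation}\label{E:Sigma}
 \Sigma\le2\pi\bigl(n(t)-n(t')\bigr)+\frac{L(t)}{c_0\kappa}.
\end{equation}

\textbf{Step 4.} We estimate $\nu$. By (R1$^*$), a split cluster contains a $t$-full triangle
$\D$ and a triangle $\D'$ that is not $t$-full, with a common thick side $e$. Their central parts
meet $e$ in different intervals, since one lies in $U$ and the other does not. Let $x$ be a
crossing of a $t$-curve between these intervals. Of the two arcs ending at $x$, the one in $\D$
cuts off the corner at one end of $e$, and the one in $\D'$ cuts off the corner at the other end.

Suppose that $\ell(e)\ge\kappa$. Then $x$ is at distance at least $\kappa/2$ from one end of $e$.
Since $e$ is thick, Lemma~\ref{L:corner} shows that one of the two arcs has weight at least
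$c_0\epsilon\kappa/2$. This arc lies in the cluster. So at most $2L(t)/(c_0\epsilon\kappa)$
clusters are of this kind.

Suppose that $\ell(e)<\kappa$. Since $h(x)=t$, we have $h<t'$ on $e$. Step~1 created no crossings
and moved no vertex, so $e$ is disjoint from $\overline{U'}$. Hence $\D$ is $t$-full but not
$t'$-full, and at most $N(t)-N(t')$ clusters are of this kind. Therefore
\begin{equation}\label{E:nu}
 \nu\le N(t)-N(t')+\frac{2L(t)}{c_0\epsilon\kappa}.
\end{equation}

Inserting \eqref{E:Sigma} and \eqref{E:nu} in \eqref{E:GB}, and using $\Phi\le3n$, we obtain
\[
 \frac{2\pi\epsilon}{3M}\,\Phi(t)\le3\pi M\bigl(\Phi(t)-\Phi(t')\bigr)
 +\frac{7\pi M}{c_0\epsilon}\cdot\frac{L(t)}\kappa .
\]
Division by $3\pi M$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Put $r=1+c/3$, so that $r<2$ and $r^2(1-c)<1$. Given $s>0$, Lemma~\ref{L:regular} provides a
regular $t\in(s,rs)$ with $L(t)\le8(L+sA)/(r-1)$. Apply Lemma~\ref{L:count}, and let $t'$
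increase to a given $s'>rs$ through regular values. Since $\Phi$ is non-increasing,
\begin{equation}\label{E:rec}
 \Phi(s')\le(1-c)\,\Phi(s)+C_3\frac{L+sA}{s'-rs}\qquad(s'>rs>0).
\end{equation}

Let $\tau=L/A$; we must bound $\tau$ from below. We use \eqref{E:rec} first with short steps up
to the depth $\tau$, and then with long steps beyond it.

For $s'\le\tau$ and $s=s'/r^2$ we have $L+sA\le2L$, so
\[
 s'\Phi(s')\le r^2(1-c)\,s\Phi(s)+\frac{2C_3r}{r-1}\,L .
\]
The supremum of $s\Phi(s)$ over $0<s\le\tau$ is finite, and $r^2(1-c)<1$. Hence this supremum is
at most $C_4L$. In particular
\[
 \Phi(\tau)\le C_4A .
\]

For $s\ge\tau$ we have $L+sA\le2sA$. So for any $\Lambda>2$, \eqref{E:rec} gives
$\Phi(\Lambda s)\le(1-c)\Phi(s)+2C_3A/(\Lambda-2)$. By iteration,
\[
 \Phi(\Lambda^j\tau)\le\Bigl((1-c)^jC_4+\frac{2C_3}{c(\Lambda-2)}\Bigr)A\qquad(j\ge0).
\]
Fix $\Lambda$ and $j$, depending only on $\epsilon$ and $M$, so that the right side is at most
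$A/(2C_1)$. Put $s=\Lambda^j\tau$. By Lemma~\ref{L:regular} there is a regular $t\in(s,2s)$ with
$L(t)\le12sA$. Lemma~\ref{L:area}, applied to each component of $D_t$, and
Lemma~\ref{L:collar} give
\[
 |D_t|\le C_1\bigl(L(t)+n(t)\bigr)\le\bigl(12C_1s+\tfrac12\bigr)A,\qquad
 |D\setminus D_t|\le2sL+2s^2A\le4s^2A .
\]
Adding, we get $12C_1s+4s^2\ge1/2$. Thus $s$, and with it $\tau$, is bounded below by a positive
constant depending only on $\epsilon$ and $M$. This proves $A\le C_5L$, which is \eqref{E:iso}.

The remaining assertions follow by the length--area arguments of Ahlfors \cite{Ah} and Dufresnoy
\cite{Du}, which we recall. For $0<\varrho<R$ let $a(\varrho)$ be the area of $\{|z|<\varrho\}$
and $l(\varrho)$ the length of its boundary. The Cauchy--Schwarz inequality gives
$l^2\le2\pi\varrho\,a'$ almost everywhere. Together with $a\le C_5l$, this yields
$(-1/a)'\ge1/(2\pi C_5^2\varrho)$, so
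\[
 \frac1{a(\varrho)}\ge\frac{\log(R/\varrho)}{2\pi C_5^2}.
\]
Hence $R<\infty$, and $S$ is hyperbolic. Normalize $R=1$ and put $\varrho_0=\exp(-2C_5^2)$, so
that $a(\varrho_0)\le\pi$. By \eqref{E:Bol} we have $2\pi\varrho\,a'\ge a(4\pi-a)$, so the
function $\varrho^{-2}a/(4\pi-a)$ is non-decreasing on $(0,\varrho_0]$. Therefore
$a(\varrho)\le4\pi\varrho^2/(3\varrho_0^2)$ on this interval. Since $u(0)$ is the limit of the
means of $u$ over small discs, Jensen's inequality gives $e^{u(0)}\le2/\varrho_0$. Composing the
coordinate with automorphisms of the disc, we conclude that
\[
 e^{u(z)}\le\frac1{\varrho_0}\cdot\frac{2}{1-|z|^2}\qquad(|z|<1). \qedhere
\]
\end{proof}

\begin{remark}\label{R:k}
Suppose that $S$ and its triangles have curvature at most $0$, and that all sides are at most $b$.
Then Theorem~\ref{T} applies with $k=b^{-2}$, so (R1) may again be replaced by (R1$^*$). Our
method does not treat unbounded sides, and this is the one case of the main theorem of \cite{Oh}
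that Theorem~\ref{T} does not contain. In that case Oh's example shows that some condition on
angles is needed, even for $M=1$.
\end{remark}

\section{Construction of Examples~\ref{Ex1} and~\ref{Ex2}}\label{S:Ex}
As in Oh's example for $k=0$, parabolicity will come from rings of large modulus. Both surfaces
are built by repeating one operation.

A \emph{labelled disc} is a triangulated closed disc whose vertices are labelled by points of the
unit sphere, so that the labels of each triangle span a nondegenerate spherical triangle. We give
each triangle the metric of this spherical triangle. The disc has \emph{type} $ab$ (or $ba$) if
it has at least four boundary vertices and their labels are alternately $a$ and $b$.

Given such a disc, a point $p$ off the great circle through $a$ and $b$, and an integer $m\ge1$,
the \emph{move $ab\to pb$ of order $m$} is defined as follows. At each boundary vertex labelled
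$a$, attach from outside a fan of $2m$ triangles, running from one of its two boundary edges to
the other. Label the $2m-1$ new vertices of the fan $p,b,p,\dots,p$. The result is a labelled
disc of type $pb$. Each old boundary edge receives exactly one new triangle. Each old boundary
vertex labelled $a$ becomes interior, and gains $2m$ angles equal to the angle of $abp$ at $a$.

In both examples we perform an infinite sequence of \emph{cycles} of moves, in which every vertex
eventually becomes interior. The union of the discs is an open simply connected surface $S$ tiled
by spherical triangles. The labels define a map $F$ from $S$ to the sphere which is isometric on
each triangle, and hence $1$-Lipschitz. So the triangles are isometrically embedded in $S$, and
their sides are shortest curves in $S$, as required in \cite{Oh}.

Let $t_n$ be the number of triangles added in the $n$th cycle. It will depend only on the orders
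of the moves, so we may set
\[
 \delta_n=\min\{1/10,\ e^{-nt_n}\}
\]
before choosing the labels.

\begin{lemma}\label{L:par}
Suppose that for each $n$ there is a point $\sigma$ of the sphere with the following properties.
The boundary $Q_n$ at the start of the $n$th cycle is mapped by $F$ to a set at distance at least
$1$ from $\sigma$. The boundary $P_n$ at some later stage of this cycle is mapped into the closed
disc of radius $\delta_n$ about $\sigma$. Then $S$ is complete and parabolic.
\end{lemma}

\begin{proof}
The ring between $Q_n$ and $P_n$ has width at least $9/10$, so $S$ is complete. Let $\varphi$ be
the function on the sphere that equals $\log(d/\delta_n)/\log(1/\delta_n)$ at distance
$d\in[\delta_n,1]$ from $\sigma$, equals $0$ closer to $\sigma$, and equals $1$ farther away. Its
Dirichlet integral is at most $2\pi/\log(1/\delta_n)$. Let $f_n$ be $1$ inside $Q_n$,
$\varphi\circ F$ on the ring, and $0$ outside $P_n$. This is a Lipschitz function with compact
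support, and its Dirichlet integral is at most $2\pi t_n/\log(1/\delta_n)\le2\pi/n$. So the
initial disc has capacity zero in $S$, and $S$ is parabolic.
\end{proof}

\subsection*{Example~\ref{Ex1}}
Each cycle starts from a type $yy'$, where $y$ and $y'$ are at distance $\pi/3$. In the $n$th
cycle choose successively
\begin{itemize}
\item $\sigma$ at distance $3\pi/4$ from $y$ and $y'$;
\item $\sigma'$ at distance $3\pi/4$ from $y$ and $\delta_n$ from $\sigma$;
\item $x$ at distance $\pi/2$ from $\sigma$ and $\sigma'$;
\item $x'$ at distance $\pi/2$ from $\sigma$ and $\pi/3$ from $x$.
\end{itemize}
Perform the moves
\[
 yy'\to y\sigma\to\sigma'\sigma\to x\sigma\to xx'
\]
with orders $1$, $1$, $100$, $100$. The points $x,x'$ serve as $y,y'$ in the next cycle. The four
moves add triangles of the shapes
\[
 \mathrm I=yy'\sigma,\qquad \mathrm{II}=y\sigma\sigma',\qquad
 \mathrm{III}=x\sigma\sigma',\qquad \mathrm{IV}=xx'\sigma ,
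\]
all of perimeter at most $11\pi/6$. The initial disc consists of $200$ triangles of shape IV
around a vertex of the kind labelled $\sigma$. Lemma~\ref{L:par} applies, with $P_n$ the boundary
of type $\sigma'\sigma$.

Shape I has two equal angles $\beta$ at $y$ and $y'$, where
$\cos\beta=\tan(\pi/6)\cot(3\pi/4)=-1/\sqrt3$; thus $2\pi/3<\beta<\pi$. The angle of II at $y$ is
at most $2\delta_n$. Shape III has angle $\delta_n$ at $x$ and two right angles, and IV has angle
$\pi/3$ at $\sigma$ and two right angles.

A vertex labelled $\sigma$ or $\sigma'$ has total angle at least $200\pi/3$, so $\tth\le0.03\pi$
at each of its corners. Every other vertex lies on some $Q_n$. It belongs to two triangles of
shape IV and two of shape I, so its total angle is at least $\pi+2\beta>7\pi/3$. Hence $S$ has
curvature at most $1$, and
\begin{align*}
 K(\mathrm I)&\le\frac{4\pi\beta}{\pi+2\beta}+0.03\pi-\pi<0.37\pi,\\
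 K(\mathrm{II}),\ K(\mathrm{III})&\le2\delta_n+0.06\pi-\pi<-0.87\pi,\\
 K(\mathrm{IV})&\le\frac{6\pi}7+0.03\pi-\pi<-0.1\pi .
\end{align*}
The second move attaches exactly one triangle of shape II to each triangle of shape I, along its
side $y\sigma$. Take these pairs as clusters, and let every other triangle be a cluster by
itself. Then (M1) and (M2) hold with $M=2$ and $\epsilon=1/10$.

\subsection*{Example~\ref{Ex2}}
Let $\sigma$ be the south pole, and let $y,y'$ be points of the equator at distance $\alpha$. Let
$x_n$ be the point of the meridian through $y'$ at distance $\pi-\delta_n/2$ from $\sigma$. Let
$\sigma_n$ be the image of $\sigma$ under the rotation through $\alpha$ about $x_n$. Both
$\sigma$ and $\sigma_n$ are at distance $\delta_n/2$ from the antipode of $x_n$, so they are
within $\delta_n$ of each other.

Fix an integer $m\ge\pi q/\alpha$, and start with $2m$ triangles $\sigma yy'$ around a vertex
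labelled $\sigma$. The $n$th cycle is
\[
 yy'\to y\sigma\to x_n\sigma\to\sigma_n\sigma\to x_n\sigma\to y\sigma\to yy',
\]
with all moves of order $m$. Lemma~\ref{L:par} applies, with $P_n$ the boundary of type
$\sigma_n\sigma$.

Only the shapes $\sigma yy'$, $\sigma yx_n$ and $\sigma x_n\sigma_n$ occur. Each lies in a lune
of angle $\alpha$, so its area is at most $2\alpha$. The first has angles $\alpha,\pi/2,\pi/2$.
The second has angle $\alpha$ at $\sigma$ and an obtuse angle at $y$; by the law of sines, its
angle at $x_n$ has sine at least $\sin\alpha$. The third is isosceles, with angle $\alpha$ at
$x_n$ and legs longer than $\pi/2$, so its base angles are obtuse. Thus all angles are at least
$\alpha$. Every vertex receives $2m$ angles in the move that makes it interior (the first vertex
has them from the start), so all total angles are at least $2m\alpha\ge2\pi q$. Finally,
$K(\D)\le(\pi+2\alpha)/q-\pi\le-\pi/4$ for every triangle. This completes the construction.

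\end{document}
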